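\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\capac}{\mathrm{cap}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\tp}[1]{#1^{\mathtt{t}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NAK}{\mathrm{NAK}}
\newcommand{\RWIM}{\mathrm{RWIM}}
\newcommand{\CHG}{\mathrm{CHG}}
\newcommand{\EVEN}{\mathrm{EVEN}}
\newcommand{\osqr}{^{\otimes 2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Exponentially Tight Rayleigh Quotient Bounds on Capacities of
Symmetric $2$-Dimensional Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rayleigh quotient lower bounds of Louidor and Marcus are shown to approach
the capacity exponentially fast, for every positive weight function, whenever
the constraint is symmetric in both directions and passes a finite test. The
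test is verified for the non-attacking-kings, read-write-isolated-memory and
hard-square constraints. It follows that the non-attacking-kings capacity can be
found to within $\epsilon$ in time polynomial in $1/\epsilon$, a case left open
by spatial mixing methods. In addition, the $2$-dimensional even and charge($3$)
constraints are shown to have equal capacities, as conjectured by Chan and
Rechnitzer.
\end{abstract}
\begin{center}
{\bf Index-terms:} Channel capacity, constrained coding, transfer matrices, power sums.
\end{center}

\section{Introduction.}
Let $\Sigma$ be a finite alphabet. Reading the labels along the finite paths of a
directed graph with edges labeled in $\Sigma$ produces a set of words, called a
\emph{$1$-dimensional constraint}. Two examples will concern us. A binary word is
in $\EVEN$ if any two successive $1$'s are separated by an even number of $0$'s.
A word over $\{+1,-1\}$ is in $\CHG(b)$ if each of its subwords has sum at most
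$b$ in absolute value.

A \emph{$2$-dimensional constraint} is a set of rectangular arrays described in a
similar way by two graphs; see Section~\ref{sec:frame}. For instance, a
$1$-dimensional constraint $T$ gives the constraint $T\osqr$ of arrays whose rows
and columns all lie in $T$. Three further examples consist of binary arrays. The
hard-square constraint forbids horizontally or vertically adjacent $1$'s. The
read-write-isolated-memory constraint $\RWIM$ forbids horizontally or diagonally
adjacent $1$'s. The non-attacking-kings constraint $\NAK$ forbids all three kinds
of adjacency. Writing $S_{m\times n}$ for the $m\times n$ arrays of $S$ and $\log$
for $\log_2$, the \emph{capacity} of $S$ is
$$
\capac(S)=\lim_{m,n\to\infty}\frac{\log|S_{m\times n}|}{mn}.
$$

Louidor and Marcus~\cite[Theorems 1 and 2]{LM}, generalizing Calkin and
Wilf~\cite{CW}, proved that a constraint with symmetric horizontal strips satisfies
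\begin{equation}\label{eq:LM}
\capac(S)\ \ge\ \frac{L_{2q+p}-L_{2q}}{p}\qquad(p,q\ge1).
\end{equation}
Here $L_n$ is the growth rate of a vertical strip of width $n$ whose two sides are
weighted by a freely chosen function $\phi$. Chan and Rechnitzer replaced $\phi$
by products of matrices~\cite{CR1}, and later gave upper bounds by a different
method~\cite{CR2}. These lower bounds are very accurate in practice, but come with
no estimate of their error.

For general symmetric constraints, the known guarantees have error of order $1/n$
at size $n$~\cite{Fr,FP,Bui}, so that accuracy $\epsilon$ takes time exponential
in $1/\epsilon$. More is known in special cases. Pavlov~\cite{Pav} proved that
differences of successive unweighted strip capacities converge exponentially for
the hard-square constraint. Wang, Yin and Zhong~\cite{WYZ} obtained a
polynomial-time approximation of $\capac(\RWIM)$ from spatial mixing along
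self-avoiding walks, and showed that this property fails for $\NAK$. Our
contributions are the following.
\begin{enumerate}
\item We turn~(\ref{eq:LM}) into a two-sided estimate with error $O(e^{-cq})$, for
constraints that are symmetric in both directions and pass a finite test
(Theorem~\ref{thm:main}). This holds for every positive $\phi$, of any memory and
with no symmetry of its own, and also for matrix weights.
\item We verify the test for $\NAK$, $\RWIM$ and the hard-square constraint
(Theorem~\ref{thm:examples}). To our knowledge this gives the first exponential
convergence rate, and the first polynomial-time approximation, for $\capac(\NAK)$.
\item We prove that $\capac(\CHG(3)\osqr)=\capac(\EVEN\osqr)$, which is
Conjecture~1 of~\cite{CR1} (Theorem~\ref{thm:chg}). The upper bound on
$\capac(\CHG(3)\osqr)$ thereby drops from $0.5328488954$ to $0.4452873312$.
\end{enumerate}
The first result assumes more than~(\ref{eq:LM}) does, and we have not verified
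its hypothesis for $\EVEN\osqr$ or $\CHG(3)\osqr$. We compute no new digits of
$\capac(\NAK)$ or $\capac(\RWIM)$.

The doubling argument in Section~\ref{sec:torus} is a variant of the ``purity
bootstrap'' from OpenAI's proof of the Haldane gap~\cite{OAI}, which
Grover~\cite{Gro} extended to $2$-dimensional tensor networks, among other
settings. That idea is not ours. It controls periodic boundary conditions;
Tasaki~\cite{Tas} deduced from it that several open boundary conditions give the
same bulk ground state of the spin-one chain. The new step, in
Section~\ref{sec:main}, controls the spectral radius of the nonsymmetric matrix
of an infinitely long weighted strip. It uses power sums in the manner of
Tur\'an~\cite{Tur}. Section~\ref{sec:exact} uses a form of the chessboard
estimate~\cite{FILS}.

\section{Framework.}\label{sec:frame}
As in~\cite{LM}, a \emph{presentation} is a pair of directed graphs with vertex
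sets $V_1,V_2$ and a common nonempty set of labeled edges. We picture an edge as a
square \emph{tile}. Its top and bottom colors $t,b\in V_1$ are its endpoints in
the first graph, and its left and right colors $l,r\in V_2$ are its endpoints in
the second. A \emph{tiling} is a rectangular array of tiles in which touching
sides have equal colors. The labels of the tilings form the constraint $S$. All
presentations below are \emph{capacity-preserving}: the number of $m\times n$
tilings is $\kappa^{mn(1+o(1))}$, where $\kappa=2^{\capac(S)}$.

Let $w(t,b,l,r)$ be the number of tiles with the given colors. We call the
presentation \emph{symmetric} if there are involutions $\iota_1$ of $V_1$ and
$\iota_2$ of $V_2$ with
\begin{equation}\label{eq:sym}
w(t,b,l,r)=w(\iota_1t,\iota_1b,r,l)=w(b,t,\iota_2l,\iota_2r).
\end{equation}
Reflections of one tile then fill any rectangle, so $\kappa\ge1$. For $\NAK$,
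$\RWIM$ and the hard-square constraint we use the \emph{block presentation}. Its
tiles are the permitted $2\times2$ arrays, and the colors of a tile are its two
rows and its two columns. Each $\iota_i$ exchanges the two entries of a color.
The $m\times n$ tilings correspond bijectively to $S_{(m+1)\times(n+1)}$.

Fix a symmetric presentation. Let $H_m$ be the matrix, indexed by $V_2^m$, that
counts $m\times1$ tilings with given left and right sides. Let $A_m$ count only
those whose top and bottom colors agree. Define $K_n$ and $B_n$, indexed by
$V_1^n$, in the same way from $1\times n$ tilings. All four matrices are
nonnegative, and symmetric by~(\ref{eq:sym}). We write $\lambda(\cdot)$ for the
Perron eigenvalue and $\one$ for the all-ones vector. Taking the limit that
defines capacity one variable at a time shows that $\lambda(H_m)^{1/m}$ and
$\lambda(K_n)^{1/n}$ tend to $\kappa$. The number of tilings of the $m\times n$
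torus is
$$
Z(m,n)=\Tr A_m^n=\Tr B_n^m .
$$
For positive even $m,n$, put
$$
\delta_1(m)=\ln\frac{\lambda(A_m)}{\kappa^m},\qquad
\delta_2(n)=\ln\frac{\lambda(B_n)}{\kappa^n},\qquad
D(m,n)=\ln\frac{Z(m,n)}{\kappa^{mn}} .
$$
The first part of the next lemma restates known bounds for cyclic
strips~\cite{CW,FP}.

\begin{lemma}\label{lem:basic}
Let $m\le m'$ and $n\le n'$ be positive even integers. The following statements
hold, as do those obtained by exchanging the two directions.
\begin{enumerate}
\item $\delta_2(n)\ge\delta_2(n')\ge0$, and
$\limsup_{j\to\infty}\lambda(B_j)^{1/j}\le\kappa$.
\item $m\delta_2(n)\le D(m,n)$ and $D(m',n)\le(m'/m)D(m,n)$.
\item $D(m',n)\le m'\delta_2(n)+\ln\bigl(1+(e^{D(m,n)}-1)^{m'/m}\bigr)$.
\item Apart from one copy of $\lambda(B_n)$, every eigenvalue of $B_n$ has modulus
at most $(e^{D(m,n)}-1)^{1/m}\lambda(B_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\Tr H_j^n$ and $\tp{\one}B_n^j\one$ count the $j\times n$ tilings with equal
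left and right sides. Since $H_j$ is symmetric and $n$ is even,
$$
\lambda(H_j)^n\le\Tr H_j^n,\qquad \Tr H_j^{n+2}\le\lambda(H_j)^2\Tr H_j^n .
$$
Taking $j$th roots and letting $j\to\infty$ gives $\kappa^n\le\lambda(B_n)$ and
$\lambda(B_{n+2})\le\kappa^2\lambda(B_n)$. Also $B_j\le K_j$ entrywise. This
proves part~1.

Let $r_2,r_3,\ldots$ be the moduli of the remaining eigenvalues of $B_n$, divided
by $\lambda(B_n)$. Then
$$
e^{D(m,n)}=e^{m\delta_2(n)}\Bigl(1+\sum_{j\ge2}r_j^m\Bigr),
\qquad\text{so}\qquad \sum_{j\ge2}r_j^m\le e^{D(m,n)}-1 .
$$
Parts 2--4 follow from this and the inequality
$\sum a_j^{m'}\le(\sum a_j^m)^{m'/m}$ for nonnegative $a_j$.
\end{proof}

\section{Constraints that pass a torus test.}\label{sec:torus}
For positive even $m,n$, let $\eta(m,n)=\max\{D(m,2n),D(2m,n)\}$. We say that a
symmetric presentation \emph{passes the torus test} at $(m_0,n_0)$ if
$\eta(m_0,n_0)\le1/10$. In that case
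$$
\theta=\tfrac92\bigl(e^{2\eta(m_0,n_0)}-1\bigr)<1 .
$$
To certify the test one needs two torus counts and a \emph{lower} bound on the
capacity, such as~(\ref{eq:LM}).

\begin{theorem}\label{thm:torus}
Suppose that a symmetric presentation of $S$ passes the torus test at
$(m_0,n_0)$, and let $m$ be even.
\begin{enumerate}
\item If $m\ge m_0$, then $0\le\delta_1(m)\le\theta^{m/m_0}/(9n_0)$, and
\begin{equation}\label{eq:cyc}
0\le\capac(S)-\frac{\log\lambda(A_{m+2})-\log\lambda(A_m)}{2}
\le\frac{\theta^{m/m_0}}{12n_0}.
\end{equation}
\item If $m\ge2m_0$, then apart from one copy of $\lambda(A_m)$, every eigenvalue
of $A_m$ has modulus at most $\theta^{1/n_0}\lambda(A_m)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $m_k=2^km_0$, $n_k=2^kn_0$, $\eta_k=\eta(m_k,n_k)$ and $u_k=e^{2\eta_k}-1$.
Let $m_k\le m\le2m_k$. Parts 1 and 2 of Lemma~\ref{lem:basic} give
$D(m_k,4n_k)\le2\eta_k$ and
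$$
m\delta_2(4n_k)\le2m_k\delta_2(2n_k)\le\tfrac12D(4m_k,2n_k)\le\tfrac12\eta_{k+1}.
$$
Hence, by part 3,
\begin{equation}\label{eq:step}
D(m,4n_k)\le\tfrac12\eta_{k+1}+\ln\bigl(1+u_k^{m/m_k}\bigr).
\end{equation}
Take $m=2m_k$, and repeat the argument with the directions exchanged. This yields
$\eta_{k+1}\le\frac12\eta_{k+1}+\ln(1+u_k^2)$, that is,
$$
\eta_{k+1}\le2\ln(1+u_k^2),\qquad u_{k+1}\le(1+u_k^2)^4-1 .
$$
For $0\le u\le2/9$ we have $(1+u^2)^4-1\le\frac92u^2$. Since $u_0=\frac29\theta$,
induction gives $u_k\le\frac29\theta^{2^k}$.

Now $\frac12\eta_{k+1}\le u_k^2\le u_k^{m/m_k}$, so~(\ref{eq:step}) gives
$$
4n_k\delta_1(m)\le D(m,4n_k)\le2u_k^{m/m_k}\le\tfrac49\theta^{m/m_0}.
$$
This is the bound on $\delta_1(m)$. The middle expression in~(\ref{eq:cyc}) equals
$(\delta_1(m)-\delta_1(m+2))/(2\ln2)$, so part~1 follows.

For part 2, choose $k$ with $2m_k\le m\le4m_k$. Then $D(m,n_k)\le2\eta_k$. By
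part~4 of Lemma~\ref{lem:basic}, the ratio of the moduli is at most
$u_k^{1/n_k}\le\theta^{1/n_0}$.
\end{proof}

\begin{corollary}\label{cor:poly}
Under the same hypothesis, $\capac(S)$ can be computed to within $\epsilon$ in
time polynomial in $1/\epsilon$.
\end{corollary}
\begin{proof}
For even $m\ge m_0$ and even $n$ we have
$\lambda(A_m)^n\le Z(m,n)\le|V_2|^m\lambda(A_m)^n$. Thus
$$
0\le\frac{\log Z(m,n)}{mn}-\capac(S)\le\theta^{m/m_0}+\frac{\log|V_2|}{n}.
$$
It suffices to take $m=O(\log(1/\epsilon))$ and $n=O(1/\epsilon)$. Then $A_m$ has
polynomial size, and $\Tr A_m^n$ can be computed exactly in polynomial time.
\end{proof}

\section{Convergence of the Rayleigh quotient bounds.}\label{sec:main}
We now turn to strips with weighted sides. A \emph{trial function} is a map $F$
from $V_2^\alpha$ to the real $g\times g$ matrices, for some $\alpha,g\ge1$. It
defines a vector $x_k$ indexed by $V_2^{k\alpha}$: if $v$ is cut into consecutive
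blocks $v^{(1)},\ldots,v^{(k)}$ of length $\alpha$, then
$$
x_k(v)=\Tr\bigl(F(v^{(1)})\cdots F(v^{(k)})\bigr).
$$
For $n\ge1$, let $C_n$ be the matrix indexed by $V_1^n\times\{1,\ldots,g\}^2$ with
$$
C_n\bigl((t,i,i'),(b,j,j')\bigr)=\sum F(l)_{ij}\,F(r)_{i'j'} .
$$
The sum is over the $\alpha\times n$ tilings with top $t$ and bottom $b$, and
$l,r$ are the left and right sides of the tiling. Summing over a strip first by
rows and then by columns gives
\begin{equation}\label{eq:trace}
\Tr C_n^k=\tp{x_k}A_{k\alpha}^n\,x_k .
\end{equation}
With $\rho$ denoting spectral radius, set
$$
L_n=\frac{\log\rho(C_n)}{\alpha},\qquad
s=\inf_{n\text{ even}}\bigl(L_n-n\,\capac(S)\bigr).
$$
We call $F$ \emph{regular} if $s>-\infty$.

The vectors of~\cite{CR1} have this form, and so do the weights of~\cite{LM}.
Indeed, given $\mu\ge0$ and $\phi:V_2^{\mu+\alpha}\to(0,\infty)$, index the rows and
columns of $F(v)$ by $V_2^\mu$. Let $F(v)_{a,a'}$ be $\phi(av)$ if $a'$ consists of
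the last $\mu$ letters of $av$, and $0$ otherwise. Then $C_n$ is nonnegative, and
$L_n$ is the growth rate per row of the tilings of width $n$, each weighted by the
product of the values of $\phi$ along both sides. By~\cite[Lemma 1]{LM}, this is
the number $\log\lambda(A_{n,\phi})/\alpha$ of~\cite[Theorem 1]{LM}, when the tiles
are formed from the two graphs used there. For a block presentation we apply
$\phi$ to the upper entries of the colors, and $L_n$ is the number
$\log\lambda(\hat A_{n+1,\phi})/\alpha$ of~\cite[Theorem 2]{LM}.

\begin{lemma}\label{lem:ray}
For even $n\ge2$ and $p\ge1$ we have $L_{n+p}\le L_n+p\,\capac(S)$. The trial
function obtained from a positive $\phi$ is regular.
\end{lemma}
\begin{proof}
By~(\ref{eq:trace}) and the symmetry of $A_{k\alpha}$,
$|\Tr C_{n+p}^k|\le\lambda(A_{k\alpha})^p\,\Tr C_n^k$. Every square matrix $C$
satisfies $\rho(C)=\limsup_k|\Tr C^k|^{1/k}$, so the inequality follows from
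part~1 of Lemma~\ref{lem:basic}.

If $\phi\ge a>0$, then every entry of $x_k$ is at least $a^k$. Its inner product
with a nonnegative unit Perron vector of $A_{k\alpha}$ is therefore at least
$a^k$. For even $k$ and $n$ this gives $\Tr C_n^k\ge a^{2k}\kappa^{k\alpha n}$, so
$s\ge(2\log a)/\alpha$.
\end{proof}

The inequality in the lemma is~(\ref{eq:LM}). Reversing it presents a difficulty.
Theorem~\ref{thm:torus} controls~(\ref{eq:trace}) only while $k$ is at most a small
multiple of $n$, whereas $L_n$ is a limit as $k\to\infty$. Moreover $C_n$ has
exponentially many eigenvalues, which need not be real. The next two lemmas
recover the spectral radius from a limited range of traces.

\begin{lemma}\label{lem:count}
Let $z_1,\ldots,z_N$ be complex numbers of modulus at most $2$, let
$\sigma_j\in\{+1,-1\}$, and put $s_i=\sum_j\sigma_jz_j^i$. Let $k\ge1$ and
$0<t\le2$, and suppose that $\bigl||z_j|-t\bigr|\ge\Delta>0$ for all $j$. Then
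$$
\Bigl|\sum_{j:\,|z_j|>t}\sigma_j\Bigr|
\le t^{1-k}\,(6/\Delta)^N\max_{k\le i<k+N}|s_i| .
$$
\end{lemma}
\begin{proof}
Let $R(z)=\sum_j\sigma_jz_j^k/(z-z_j)$ and
$\Pi(z)=\prod_j(z-z_j)=\sum_a\pi_az^a$. Then $\sum_a|\pi_a|\le3^N$, and
$$
\Pi(z)R(z)=\sum_j\sigma_jz_j^k\,\frac{\Pi(z)-\Pi(z_j)}{z-z_j}
=\sum_{a=1}^N\pi_a\sum_{b=0}^{a-1}z^{a-1-b}s_{k+b}.
$$
On the circle $|z|=t$, the right side has modulus at most $6^N\max|s_i|$, while
$|\Pi(z)|\ge\Delta^N$. The function $z^{-k}R(z)$ is $O(|z|^{-2})$ at infinity, and
its residues outside the circle add up to $\sum_{|z_j|>t}\sigma_j$. Integrating it
around the circle gives the bound.
\end{proof}

\begin{lemma}\label{lem:seq}
Let $M_1,M_2,\ldots$ be square matrices of arbitrary sizes. Let
$y_1(n)\ge y_2(n)\ge\cdots$ be the moduli of the eigenvalues of $M_n$, listed with
algebraic multiplicity and followed by zeros. Suppose there are $\gamma,K>0$ such
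that:
\begin{enumerate}
\item[(a)] for each $\epsilon>0$ and all large $n$, we have
$\sum_jy_j(n)^k\le e^{\epsilon k}$ for every integer $k\ge K\ln n$;
\item[(b)] for all large $n$, we have $|\Tr M_{n+1}^k-\Tr M_n^k|\le e^{-\gamma k}$
for every integer $k$ with $n/(2K)\le k\le n/K$;
\item[(c)] $y_1(n)\to1$ along a subsequence.
\end{enumerate}
Then $y_1(n)=1+O(e^{-cn})$ for some $c>0$.
\end{lemma}
\begin{proof}
Throughout, $n$ is large and $\ell=\lceil K\ln(n+1)\rceil$. By (a), $y_1(n)\le2$.
For fixed $r\in(e^{-\gamma},1)$, write $\hat y_j(n)=\max\{y_j(n),\sqrt r\}$. Suppose
that $M_n$ and $M_{n+1}$ together have at most $N_n$ eigenvalues of modulus at
least $r$, where $1\le N_n\le\sqrt n$. We claim that
\begin{equation}\label{eq:claim}
|\hat y_j(n+1)-\hat y_j(n)|\le12N_n\,r^{\,n/(8KN_n)}\qquad\text{for all }j.
\end{equation}

List these eigenvalues as $z_1,\ldots,z_N$, with sign $+1$ for those of $M_{n+1}$
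and $-1$ for those of $M_n$. Let $k=\lceil n/(2K)\rceil$ and $k\le i<k+N$, so that
$\ell\le i\le n/K$. By (a) with $\epsilon=1$, the unlisted eigenvalues of either
matrix contribute at most $r^{i-\ell}e^{\ell}$ to the trace of its $i$th power.
Together with (b), this gives $|s_i|\le r^kn^{O(1)}$.

Put $\Delta=6r^{k/(4N_n)}$. If~(\ref{eq:claim}) fails for some $j$, the open
interval between $\hat y_j(n)$ and $\hat y_j(n+1)$ is longer than $2\Delta N_n$. It
therefore contains a point $t$ at distance at least $\Delta$ from all of
$|z_1|,\ldots,|z_N|$. Since $t>\sqrt r$, one of the two matrices has at least $j$
eigenvalues of modulus greater than $t$, and the other has fewer than $j$.
Lemma~\ref{lem:count} now gives
$$
1\le r^{-k/2}\cdot r^{-k/4}\cdot r^kn^{O(1)}=r^{k/4}n^{O(1)},
$$
which is false for large $n$. This proves the claim.

We apply the claim twice. First take $r=e^{-\epsilon}$, where
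$0<\epsilon<\min\{\gamma,1/(8K)\}$. By (a), each of $M_n,M_{n+1}$ has at most
$e^{2\epsilon\ell}=O(n^{1/4})$ eigenvalues of modulus at least $r$. So we may take
$N_n=\sqrt n$, and the bounds in~(\ref{eq:claim}) are summable over $n$. Choose a
large $n_1$ such that their sum over $n\ge n_1$ is less than $r^{1/3}-r^{1/2}$, and
let $d$ be the number of rows of $M_{n_1}$. Then $\hat y_{d+1}(n_1)=\sqrt r$, and
hence $y_{d+1}(n)<r^{1/3}$ for all $n\ge n_1$.

We may thus apply the claim again, with $r^{1/3}$ in place of $r$ and with the
constant $N_n=2d$. This time the bounds in~(\ref{eq:claim}) decay exponentially,
so $\max\{y_1(n),r^{1/6}\}$ converges exponentially fast. By (c) its limit is $1$,
and the lemma follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $S$ have a symmetric presentation that passes the torus test, and let $F$ be a
regular trial function. Then there is $c>0$ such that
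$$
L_n=n\,\capac(S)+s+O(e^{-cn})\qquad(n\to\infty).
$$
Consequently there are $C$ and $q_0$ such that, for all $p\ge1$ and $q\ge q_0$,
$$
\frac{L_{2q+p}-L_{2q}}{p}\ \le\ \capac(S)\ \le\
\frac{L_{2q+p}-L_{2q}}{p}+Ce^{-cq}.
$$
In particular, this holds for all $\mu\ge0$, $\alpha\ge1$ and every positive $\phi$.
\end{theorem}
\begin{proof}
Let $\hat C_n=2^{-\alpha s}\kappa^{-\alpha n}C_n$ and $M_n=\hat C_n^2$. Then
$$
y_1(n)=\rho(M_n)=2^{2\alpha(L_n-n\,\capac(S)-s)},
$$
so it suffices to check the hypotheses of Lemma~\ref{lem:seq}. By
Lemma~\ref{lem:ray}, $y_1(n)$ decreases to $1$ along the even integers, which is (c).

Write $m=2k\alpha$. By Theorem~\ref{thm:torus} there is $\gamma>0$ such that, for
all large $k$, we have $\delta_1(m)\le e^{-2\gamma k}$ and all but one of the
eigenvalues of $A_m$ have modulus at most $e^{-\gamma}\lambda(A_m)$. There is also
$K_1>0$ with $2^{-ms}\|x_{2k}\|^2\le e^{K_1k}$ for all $k$. Choose $K$ with
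$2\gamma K\ge1$ and $\gamma K\ge K_1+2\gamma$. For large $n$ and $k\ge K\ln n$ we
then have
\begin{equation}\label{eq:ndelta}
n\delta_1(m)\le1 .
\end{equation}

We first prove (a). For $v=(v_1,\ldots,v_\alpha)$ put
$F^*(v)=\tp{F(\iota_2v_\alpha,\ldots,\iota_2v_1)}$. Turning tilings upside down and
using~(\ref{eq:sym}) shows that $\tp{C_n}$ is the matrix built from $F^*$ in place
of $F$. So, exactly as in~(\ref{eq:trace}), the Frobenius norm satisfies
$$
\|C_n^k\|^2=\Tr\bigl(C_n^k(\tp{C_n})^k\bigr)=\tp{\tilde x}A_m^n\,\tilde x,
$$
where
$$
\tilde x(v)=\Tr\bigl(F(v^{(1)})\cdots F(v^{(k)})\,
F^*(v^{(k+1)})\cdots F^*(v^{(2k)})\bigr).
$$
The vector $\tilde x$ does not depend on $n$. Given $\epsilon>0$, fix an even $n'$
with $y_1(n')<e^{\epsilon/2}$. For $n\ge n'$ we have
$\tp{\tilde x}A_m^n\tilde x\le\lambda(A_m)^{n-n'}\,\tp{\tilde x}A_m^{n'}\tilde x$.
The squared moduli of the eigenvalues of a matrix sum to at most its squared
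Frobenius norm (Schur's inequality). Therefore
$$
\sum_jy_j(n)^k\le\|\hat C_n^k\|^2\le e^{n\delta_1(m)}\|\hat C_{n'}^k\|^2 .
$$
Since $n'$ is fixed, $\|\hat C_{n'}^k\|^2=O(e^{\epsilon k/2})$ as $k\to\infty$.
Now (a) follows from~(\ref{eq:ndelta}).

For (b), let $n/(2K)\le k\le n/K$. Expand $x_{2k}$ in an orthonormal eigenbasis of
$A_m$. By~(\ref{eq:trace}),
$$
\Tr M_n^k=\sum_iw_i\beta_i^n,\qquad \Tr M_{n+1}^k=\sum_iw_i\beta_i^{n+1},
$$
where $w_i\ge0$, $\sum_iw_i\le e^{K_1k}$, $\beta_1=e^{\delta_1(m)}$, and
$|\beta_i|\le e^{-\gamma}\beta_1$ for $i\ge2$. By~(\ref{eq:ndelta}) and the choice
of $K$, the terms with $i\ge2$ contribute $O(e^{K_1k-\gamma n})=O(e^{-2\gamma k})$
to each sum. Hence (a), with $\epsilon=\gamma/2$, gives
$w_1\beta_1^n=O(e^{\gamma k/2})$. It follows that
$$
|\Tr M_{n+1}^k-\Tr M_n^k|\le w_1\beta_1^n(\beta_1-1)+O(e^{-2\gamma k})
=O(e^{-3\gamma k/2}).
$$
This is at most $e^{-\gamma k}$ for large $n$, which proves (b).

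Lemma~\ref{lem:seq} gives the expansion of $L_n$. The two-sided bound follows from
it and Lemma~\ref{lem:ray}.
\end{proof}

\begin{remark}
The constants here depend on $F$, and we do not estimate them; those in
Theorem~\ref{thm:torus} are explicit. The choice $\phi\equiv1$ shows that the
differences of the capacities of successive unweighted strips converge
exponentially to $\capac(S)$. For the hard-square constraint this special case is
Pavlov's theorem~\cite{Pav}.
\end{remark}

\section{Numerical results for selected constraints.}\label{sec:num}
We now verify the torus test for three constraints. The only outside inputs are
the bounds $\capac(\NAK)\ge0.425076$ and $\capac(\RWIM)\ge0.5350151$
from~\cite[Table 1]{LM}, and the bound $\kappa>1.503$ for the hard-square
constraint from~\cite{CW}.

\begin{theorem}\label{thm:examples}
The block presentations of the following constraints pass the torus test.
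$$
\begin{array}{|l|c|c|c|}
\hline
\text{Constraint}&(m_0,n_0)&\text{Bound on }\eta(m_0,n_0)&\text{Bound on }\theta\\
\hline
\NAK&(6,6)&0.0623&0.60\\
\text{hard-square}&(4,4)&0.0854&0.84\\
\RWIM&(24,36)&0.0820&0.81\\
\hline
\end{array}
$$
Hence Theorems~\ref{thm:torus} and~\ref{thm:main} and Corollary~\ref{cor:poly}
apply to all three.
\end{theorem}

The proof occupies the rest of the section. After deleting zero rows and columns,
$A_m$ is the $0$--$1$ matrix recording which cyclic columns of height $m$ may be
placed side by side. Likewise $B_n$ is the corresponding matrix for cyclic rows. We
identify a cyclic column or row with the set of positions of its $1$'s.

\subsection{The constraint $\NAK$}
The cyclic columns of height $6$ are the empty set, six singletons, six pairs at
distance $2$, three pairs at distance $3$, and two triples. All are compatible
with the empty set. The singleton $\{i\}$ is also compatible with $\{i+2\}$,
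$\{i+3\}$, $\{i+4\}$ and $\{i+2,i+4\}$, and there are no other compatibilities.
Decompose $A_6$ under rotation, and merge the last two kinds of column. The nonzero
eigenvalues are those of
$$
\begin{pmatrix}1&6&6&5\\1&3&1&0\\1&1&0&0\\1&0&0&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\omega^2+\omega^3+\omega^4&\omega^3\\ \omega^3&0\end{pmatrix},
\quad\omega^6=1,\ \omega\ne1 .
$$
They are the roots of
$$
(z^4-4z^3-15z^2+22z+5)(z^2+2z-1)^2(z^2-1)^2(z^2-z-1).
$$
Newton's identities, applied to the four factors, give
$$
Z(12,6)=Z(6,12)=1738348276+78404+4+322=1738427006 .
$$
Since $\kappa^{72}>1.6336\cdot10^9$, we get $\eta(6,6)<0.0623$. Thus for $\NAK$ the
error in~(\ref{eq:cyc}) is at most $(3/5)^{m/6}/72$ for every even $m\ge6$.

\subsection{The hard-square constraint}
The $7\times7$ matrix $A_4$ has characteristic polynomial
$$
(z^3-5z^2-z+1)(z+1)^2(z^2+2z-1).
$$
So $Z(8,4)=Z(4,8)=499715+2+1154=500871$. Since $\kappa^{32}>459900$, we get
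$\eta(4,4)<0.0854$.

\subsection{The constraint $\RWIM$}
Here we bound the two torus counts indirectly. Any subset is a cyclic column, and
two columns $u,v$ are compatible when $v$ avoids $u\cup(u+1)\cup(u-1)$. The cyclic
rows are the sets with no two adjacent elements, and two rows are compatible when
$v$ avoids $(u+1)\cup(u-1)$. In each case, put two sets $u$ in the same class if
the sets to be avoided agree up to rotation and reflection.

Table~\ref{tbl} lists the classes for circumference $10$. For a representative $u$
of each class, it gives the number of sets in each class that are compatible with
$u$. It also gives a positive vector $x$, constant on classes. Multiplication shows
that $A_{10}x\le40.92\,x$ and $B_{10}x\le41.08\,x$, respectively, so these numbers
bound the Perron eigenvalues. Since $\kappa^{10}>40.79$, we obtain
$$
\delta_1(10)<0.0032,\qquad\delta_2(10)<0.0071 .
$$

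\begin{table}[ht]
\caption{The matrices $A_{10}$ (above) and $B_{10}$ (below) for $\RWIM$, reduced to
classes. Columns are in the same order as rows.}\label{tbl}
\footnotesize\setlength{\arraycolsep}{3.5pt}
$$
\begin{array}{|l|*{14}{r}|r|}
\hline
u&\multicolumn{14}{c|}{\text{Compatible columns in each class}}&x\\
\hline
\emptyset&1&10&10&20&40&70&130&240&10&5&20&20&5&443&100000\\
\{0\}&1&7&6&10&16&21&26&24&4&2&6&4&1&0&24460\\
\{0,1\}&1&6&5&8&12&14&13&0&2&1&2&0&0&0&16595\\
\{0,2\}&1&5&4&6&8&7&0&0&1&0&0&0&0&0&11418\\
\{0,3\}&1&4&3&4&4&0&0&0&0&0&0&0&0&0&7945\\
\{0,2,4\}&1&3&2&2&0&0&0&0&0&0&0&0&0&0&5607\\
\{0,2,5\}&1&2&1&0&0&0&0&0&0&0&0&0&0&0&4046\\
\{0,3,6\}&1&1&0&0&0&0&0&0&0&0&0&0&0&0&3042\\
\{0,4\}&1&4&2&2&0&0&0&0&2&1&2&2&0&0&7160\\
\{0,5\}&1&4&2&0&0&0&0&0&2&2&4&0&1&0&6928\\
\{0,1,5\}&1&3&1&0&0&0&0&0&1&1&1&0&0&0&5113\\
\{0,2,6\}&1&2&0&0&0&0&0&0&1&0&0&0&0&0&3815\\
\{0,1,5,6\}&1&2&0&0&0&0&0&0&0&1&0&0&0&0&3809\\
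\{0,2,5,7\}&1&0&0&0&0&0&0&0&0&0&0&0&0&0&2444\\
\hline
\end{array}
$$
$$
\begin{array}{|l|*{10}{r}|r|}
\hline
u&\multicolumn{10}{c|}{\text{Compatible rows in each class}}&x\\
\hline
\emptyset&1&10&10&10&20&5&20&22&20&5&10000\\
\{0\}&1&8&7&6&12&3&10&11&8&2&6006\\
\{0,2\}&1&7&6&4&10&2&6&11&4&1&4892\\
\{0,3\}&1&6&4&4&4&2&6&0&4&1&2979\\
\{0,4\}&1&6&5&2&10&1&2&11&2&0&4057\\
\{0,5\}&1&6&4&4&4&3&8&0&4&2&3209\\
\{0,2,5\}&1&5&3&3&2&2&5&0&2&1&2306\\
\{0,2,6\}&1&5&5&0&10&0&0&11&0&0&3493\\
\{0,4,7\}&1&4&2&2&2&1&2&0&2&0&1682\\
\{0,2,5,7\}&1&4&2&2&0&2&4&0&0&1&1633\\
\hline
\end{array}
$$
\end{table}

The nonzero eigenvalues of $B_4$ are $3$ and $2\pm\sqrt7$. Those of $A_4$ are
$1,-1,-1$ and the roots of $z^3-2z^2-14z+11$. Hence $Z(10,4)=4742431$ and
$Z(4,10)=3923155$, so that $e^{D(10,4)}<1.72$ and $e^{D(4,10)}<1.42$. Part~3 of
Lemma~\ref{lem:basic} gives
\begin{align*}
D(10,72)&\le72\,\delta_1(10)+0.72^{18}<0.234,\\
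D(48,10)&\le48\,\delta_2(10)+0.42^{12}<0.342 .
\end{align*}
Using part 3 once more, followed by parts 1 and 2, we find
\begin{align*}
D(24,72)&\le24\,\delta_2(72)+(e^{0.234}-1)^{2.4}\le\tfrac12D(48,36)+0.041,\\
D(48,36)&\le36\,\delta_1(48)+(e^{0.342}-1)^{3.6}\le\tfrac12D(24,72)+0.041 .
\end{align*}
Therefore $\eta(24,36)\le0.082$. This completes the proof of
Theorem~\ref{thm:examples}.\qed

\section{An exact relation between capacities.}\label{sec:exact}
The remaining two constraints of~\cite{LM} are $\EVEN\osqr$ and $\CHG(3)\osqr$.
Chan and Rechnitzer~\cite{CR1} conjectured, on numerical evidence, that their
capacities coincide. They discuss the relation between the two models in their
Section~V, and we claim no novelty for the recoding below or for the inequality
``$\ge$'' that it yields. The point is the opposite inequality.

\begin{theorem}\label{thm:chg}
$\capac(\CHG(3)\osqr)=\capac(\EVEN\osqr)$.
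\end{theorem}

\begin{corollary}
$0.4402086447\le\capac(\CHG(3)\osqr)\le0.4452873312$.
\end{corollary}

These are the bounds for $\EVEN\osqr$ in~\cite[Table 1]{LM}, where the interval for
$\CHG(3)\osqr$ is $[0.4222689819,\,0.5328488954]$. The sharper lower bound for
$\EVEN\osqr$ in~\cite{CR1} carries over as well.

\begin{proof}[Proof of Theorem~\ref{thm:chg}]
The constraint $\EVEN$ is presented by a graph on $\{0,1\}$ whose edges labeled $0$
and $1$ have adjacency matrices
$$
P_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
P_1=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
$$
The words of $\CHG(3)$ are the increment sequences of the walks $v_0,v_1,\ldots$ on
$\{0,1,2,3\}$ with steps $\pm1$. Send the states $1,2$ to $0$ and the states $0,3$
to $1$. A walk then becomes a path in the graph of $\EVEN$, with labels
$a_1,a_2,\ldots$, and checking the six possible steps shows that
$$
v_j-v_{j-1}=(-1)^{v_{j-1}+a_j}=(-1)^{v_0+j-1+a_j}.
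$$
Conversely, every path lifts to one walk with $v_0$ even and one with $v_0$ odd.

Write an array over $\{+1,-1\}$ as $\Gamma_{ij}=(-1)^{i+j+z_{ij}}$, with $z$ binary.
By the above, $\Gamma\in\CHG(3)\osqr$ if and only if each row and each column of
$z$ is either a word of $\EVEN$ or the complement of one. In particular,
$\capac(\CHG(3)\osqr)\ge\capac(\EVEN\osqr)$.

For the reverse inequality, define two tile sets, with colors in $\{0,1\}$, by
$$
w_e(t,b,l,r)=\sum_{a\in\{0,1\}}P_a(t,b)\,P_{a\oplus e}(l,r),\qquad e\in\{0,1\},
$$
where $\oplus$ is addition modulo $2$. Both satisfy~(\ref{eq:sym}) with trivial
involutions. Let $\kappa_e$ be the growth rate of the tilings by $w_e$, and let
$B_k^{(e)}$ be the matrix $B_k$ of $w_e$. The tiles $w_0$ present $\EVEN\osqr$, and
each $m\times n$ array has at most $2^{m+n}$ tilings. So
$\log\kappa_0=\capac(\EVEN\osqr)$.

For $f\in\{0,1\}^m$, let $H_f$ be the symmetric $2^m\times2^m$ matrix that counts
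the $m\times1$ tilings with given left and right sides whose $i$th tile is taken
from $w_{f_i}$. Fix an even $k$, and let $\Lambda_k=\max_e\lambda(B_k^{(e)})$. The
matrices $B_k^{(e)}$ are symmetric, so their operator norms are at most
$\Lambda_k$. Counting by rows instead of columns gives
\begin{equation}\label{eq:chess}
\|H_f\|_{\mathrm{op}}^k\le\Tr H_f^k
=\tp{\one}B_k^{(f_1)}\cdots B_k^{(f_m)}\one\le2^k\Lambda_k^m .
\end{equation}

Now fix $f\in\{0,1\}^m$ and $h\in\{0,1\}^n$. Consider the arrays $z$ in which row
$i$ lies in $\EVEN$ after adding $f_i$ to each entry, and column $j$ lies in
$\EVEN$ after adding $h_j$, for all $i,j$. Choosing a path for each row and each
column turns such an array into a tiling whose tile at $(i,j)$ comes from
$w_{f_i\oplus h_j}$. Distinct arrays give distinct tilings, because a path
determines its labels. By~(\ref{eq:chess}), the number of these arrays is at most
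$$
\tp{\one}H_{f\oplus h_1}\cdots H_{f\oplus h_n}\one
\le2^m\bigl(2\Lambda_k^{m/k}\bigr)^n,
$$
where $f\oplus h_j$ is $f$ with $h_j$ added to each entry. Summing over the
$2^{m+n}$ pairs $(f,h)$ gives $\capac(\CHG(3)\osqr)\le(\log\Lambda_k)/k$. Letting
$k\to\infty$ and using part~1 of Lemma~\ref{lem:basic}, we obtain
$$
\capac(\CHG(3)\osqr)\le\max\{\log\kappa_0,\log\kappa_1\}.
$$

It remains to compare the two terms. We have $w_1(t,b,l,r)=1$ when exactly one of
the four colors is $1$, and $w_1=0$ otherwise. So for even $n\ge4$, the torus count
$Z(n,n)$ of $w_1$ is the number of perfect matchings of the $n\times n$ toroidal
grid. Kasteleyn~\cite{Kas} showed that this number is $\exp((G/\pi+o(1))n^2)$,
where $G=0.91596\ldots$ is Catalan's constant. Lemma~\ref{lem:basic} gives
$\kappa_1^{n^2}\le Z(n,n)$, and hence
$$
\log\kappa_1\le\frac{G}{\pi\ln2}<0.421<0.4402<\log\kappa_0 ,
$$
the last inequality being from~\cite[Table 1]{LM}. The maximum is therefore
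$\log\kappa_0=\capac(\EVEN\osqr)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bui} V. Bui, Explicit entropy bounds for symmetric nearest-neighbor
subshifts, arXiv:2605.18164 (2026).
\bibitem{CW} N. J. Calkin and H. S. Wilf, The number of independent sets in a grid
graph, \emph{SIAM J. Discrete Math.} 11 (1998), 54--60.
\bibitem{CR1} Y.-b. Chan and A. Rechnitzer, Accurate lower bounds on
two-dimensional constraint capacities from corner transfer matrices,
\emph{IEEE Trans. Inform. Theory} 60 (2014); arXiv:1210.5189.
\bibitem{CR2} Y.-b. Chan and A. Rechnitzer, Upper bounds on the growth rates of hard
squares and related models via corner transfer matrices, arXiv:1411.7442.
\bibitem{Fr} S. Friedland, On the entropy of $\mathbb{Z}^d$ subshifts of finite
type, \emph{Linear Algebra Appl.} 252 (1997), 199--220.
\bibitem{FP} S. Friedland and U. N. Peled, Theory of computation of
multidimensional entropy with an application to the monomer-dimer problem,
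\emph{Adv. Appl. Math.} 34 (2005); arXiv:math/0402009.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions
and reflection positivity I, \emph{Comm. Math. Phys.} 62 (1978), 1--34.
\bibitem{Gro} T. Grover, Extensions of the Haldane gap proof: higher dimensions,
near degeneracy, fermions and tensor-network states, arXiv:2611.07400 (2026).
\bibitem{Kas} P. W. Kasteleyn, The statistics of dimers on a lattice I,
\emph{Physica} 27 (1961), 1209--1225.
\bibitem{LM} E. Louidor and B. Marcus, Improved lower bounds on capacities of
symmetric 2-dimensional constraints using Rayleigh quotients, arXiv:0903.1716
(2009).
\bibitem{OAI} OpenAI, The periodic spin-one Haldane gap, preprint (September 2026),
\texttt{github.com/openai/math}.
\bibitem{Pav} R. Pavlov, Approximating the hard square entropy constant with
probabilistic methods, \emph{Ann. Probab.} 40 (2012), 2362--2399.
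\bibitem{Tas} H. Tasaki, On the uniqueness of translation-invariant ground states of
the $S=1$ Heisenberg and $J$--$D$ antiferromagnetic chains, arXiv:2610.34330 (2026).
\bibitem{Tur} P. Tur\'an, \emph{On a New Method of Analysis and Its Applications},
Wiley, 1984.
\bibitem{WYZ} Y.-K. Wang, Y. Yin and S. Zhong, Approximate capacities of
two-dimensional codes by spatial mixing, arXiv:1401.4831 (2014).
\end{thebibliography}
\end{document}
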